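\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eqd}{\stackrel{d}{=}}

\title{Tail Dependence of Portfolios Determines the Tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coefficients of tail dependence are normally computed under an assumption of regular variation. We prove a converse that requires no model for the distribution. Suppose that a random vector has one finite and one infinite moment, and that every pair of its linear combinations has a coefficient of tail dependence. Then the vector is multivariate regularly varying, unless all linear combinations in some open half-space are perfectly tail dependent. Given one finite moment, existence and continuity of the coefficient are necessary and sufficient for regular variation with a limit measure that charges every half-space. The coefficient then determines the tail index and the spectral measure, although it depends on ranks only. A parallel result holds under asymptotic independence, with no moment condition. When the residual coefficient of Ledford and Tawn exists, it is continuous if and only if the vector has Weibull-type tails with a convex limit shape, and it then determines the index and the shape.

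\medskip\noindent
\emph{Keywords:} asymptotic independence; coefficient of tail dependence; copula; Cram\'er--Wold device; limit set; Mercerian theorem; regular variation; Weibull tail
\end{abstract}

\section{Introduction}
\label{S:intro}

Let $X$ be a random vector in $\RR^d$. A \emph{portfolio} is a linear combination $a\cdot X$ with $a\neq0$. If its distribution function $F_a$ is continuous, then $V_a=1-F_a(a\cdot X)$ is uniform on $(0,1)$, and small values of $V_a$ correspond to large values of the portfolio. The joint upper tail of two portfolios is commonly summarised by
\begin{equation}
\label{E:def}
\chi(a,b)=\lim_{s\downarrow0}\frac{\Pr[V_a<s,\,V_b<s]}{s},
\qquad
\eta(a,b)=\lim_{s\downarrow0}\frac{\log s}{\log\Pr[V_a<s,\,V_b<s]},
\end{equation}
where $\log0=-\infty$. The first limit is the coefficient of tail dependence \cite{CHT,Sibuya}. The second is the residual coefficient of Ledford and Tawn \cite{LT}, which is informative under asymptotic independence, that is, when $\chi(a,b)=0$. Both depend only on the copula of the pair.

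Such limits are usually derived from regular variation. Charpentier and Segers \cite{CS} classify the tails of Archimedean copulas by indices of regular variation attached to the generator, a hypothesis that they support by inspection of the known parametric families. The same pattern is found for elliptical laws \cite{Hashorva,HL02,Schmidt} and for random scale constructions \cite{EOW}. For general vectors, $\chi$ is obtained from multivariate regular variation \cite{Resnick}. The coefficient $\eta$ is obtained from the limit set of a light-tailed sample cloud \cite{DMR,KR,Nolde,NW}.

It is natural to ask whether these hypotheses are conveniences or are forced by the existence of the limits. If only the coordinates of $X$ are considered, nothing can be said about the margins, since any copula can be combined with any margins. Converse statements are known within special families described by a function of one variable, notably the elliptical one \cite{HL02,Schmidt}. For general vectors, the closest result is the Cram\'er--Wold device for regular variation, which originates in Kesten's work \cite{Kesten}. It assumes that all portfolios have regularly varying tails on a common scale. It is valid for non-integer indices \cite{BDM} and for vectors in a pointed cone \cite{BL}, and it fails in general for integer indices \cite{HL06a}; see also \cite[Section~6]{vD}.

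The purpose of this paper is to show that, once portfolios are taken into account, the margins are dictated by the dependence. Nothing is assumed about the form of any marginal tail, and there is no restriction on the index. For a heavy-tailed vector whose extremes are not essentially one-dimensional, the mere existence of $\chi$ implies multivariate regular variation (Theorem~\ref{T:main}). Continuity of $\chi$ characterises non-degenerate regular variation (Theorem~\ref{T:cont}), and continuity of $\eta$ characterises Weibull-type tails (Theorem~\ref{T:eta}). In both cases the coefficient determines the index and the shape of the tail. To our knowledge, no results of this kind were available for general random vectors.

The proofs rest on a geometric observation in the plane. The directions in which an extreme observation is an exceedance form arcs, and the observation lies where the quantile lines at the two ends of such an arc cross. The limit law of the arcs does not depend on the level. Quantiles at one level therefore determine those at all more extreme levels, through a monotone and homogeneous map, and the tail index appears as an eigenvalue. We borrow P\'olya peaks from the Mercerian theory of one variable \cite{BGT,DS} and comparison arguments from nonlinear Perron--Frobenius theory \cite{LN}. We also use Krylov--Bogolyubov averaging and the Brianchon--Gram identity for polygons. Random exceedance sets are studied for finitely many variables in \cite{JNS}, where it is shown that in certain ordered configurations the pairwise coefficients determine those of higher order. Lemma~\ref{L:Q} is in the same spirit.

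Section~\ref{S:overview} gives an overview with examples. The results on $\chi$ and $\eta$ are stated in Sections~\ref{S:AD} and~\ref{S:AI} and proved in Sections~\ref{S:AD:proofs} and~\ref{S:AI:proofs}. Three auxiliary lemmas are collected in Appendices~\ref{S:A} and~\ref{S:B}.

Throughout, $d\geq2$ and \emph{$X$ puts no mass on any affine hyperplane}. The unit sphere is $\Sp$. We say that $\chi$, or $\eta$, \emph{exists} if the limit in \eqref{E:def} exists for all nonzero $a,b$. Both coefficients depend only on the directions of $a$ and $b$. They equal $1$ if $b=a$ and $0$ if $b=-a$. For $0<s<1$, put
\[
q(a,s)=\min\{z:\Pr[a\cdot X>z]\leq s\},\qquad r(s)=\min\{z:\Pr[|X|>z]\leq s\}.
\]
Almost surely, $a\cdot X=q(a,V_a)$, and $V_a<s$ if and only if $a\cdot X>q(a,s)$. For small $s$, union bounds give
\begin{equation}
\label{E:q}
q(a+b,2s)\leq q(a,s)+q(b,s),\quad |q(a,s)|\leq|a|\,r(s),\quad r(2ds)\leq\sqrt d\,\max_{i,\pm}q(\pm e_i,s),
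\end{equation}
where $e_1,\dots,e_d$ are the coordinate vectors.

\section{Overview and examples}
\label{S:overview}

Table~\ref{Tab} lists the two classes characterised in this paper. A multivariate $t$ vector belongs to the first, and so does a vector with independent, identically distributed symmetric Pareto components. A Gaussian vector belongs to the second: here $\eta$ equals $(1+\text{correlation})/2$, the index is $\beta=2$, and the shape $K$ is an ellipsoid.

\begin{table}[ht]
\caption{What the coefficients imply about $X$. In the first line, one finite moment of positive order is assumed.\label{Tab}}
\centering
\begin{tabular}{llll}
\hline\hline
\emph{coefficient} & \emph{tail of $X$} & \emph{quantities determined} & \emph{theorem}\\
\hline
$\chi$ exists and is continuous & regularly varying & index $\alpha$, spectral measure & \ref{T:cont}, \ref{T:id}\\
$\eta$ exists and is continuous & Weibull type & index $\beta$, limit shape $K$ & \ref{T:eta}\\
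\hline\hline
\end{tabular}
\end{table}

Archimedean copulas supply examples of both kinds. Let $(U_1,\dots,U_d)$ have an absolutely continuous Archimedean copula with strict generator $\phi$. Then $(\phi(U_1),\dots,\phi(U_d))$ is a scale mixture of the uniform law on the simplex \cite{MN}. Let $X$ be this vector multiplied by an independent symmetric random sign. In the notation of \cite{CS}, lower tail dependence with $0<\theta_0<\infty$ leads to the first line of the table, with $\alpha=1/\theta_0$; compare \cite{LarN}. Asymptotic independence with finite $\kappa<1$ leads to the second, with $\beta=1-\kappa$ and $K$ an $\ell_1$ ball.

Three examples explain the hypotheses of Theorem~\ref{T:main}.
\begin{itemize}
\item An infinite moment is needed: for a Gaussian vector, $\chi$ exists and vanishes for distinct directions.
\item A finite moment is needed: if $X$ is spherical and $|X|$ has a slowly varying tail, then $\chi(a,b)=1-\angle(a,b)/\pi$.
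\item The one-dimensional exception occurs. Let $X_1$ be symmetric with $\Pr[|X_1|>x]=x^{-2}(2+\sin\log x)/2$ for $x\geq1$, and let $X_2$ be an independent uniform variable. Then $\chi$ exists, with values in $\{0,1\}$, but $X$ is not regularly varying.
\end{itemize}
The two classes are not exhaustive. For a spherical vector with lognormal radius, $\chi=0$ and $\eta=1$ for all linearly independent $a,b$, so that neither coefficient is continuous. This is the counterpart of the boundary case called near asymptotic dependence in \cite{CS}, and we do not characterise it. Our arguments also use portfolios with weights of both signs.

\section{Asymptotic dependence}
\label{S:AD}

Let $\MM$ be the space of Borel measures on $\RR^d\setminus\{0\}$ that are finite outside every ball around the origin. Convergence in $\MM$ means convergence of the integrals of bounded continuous functions vanishing near the origin \cite{HL06b}. The vector $X$ is \emph{regularly varying} if $s^{-1}\Pr[X/\rho(s)\in\cdot\,]\to\nu\neq0$ in $\MM$ as $s\downarrow0$, for some function $\rho(s)\to\infty$. The limit measure is then unique up to a factor and homogeneous:
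\[
\nu(|x|>z,\ x/|x|\in\cdot\,)=z^{-\alpha}S(\cdot),\qquad z>0.
\]
Here $\alpha\in(0,\infty)$ is the tail index and $S$ is the spectral measure \cite{Resnick}.

\subsection{Existence of the coefficient}

\begin{thm}
\label{T:main}
Suppose that $\E|X|^p<\infty=\E|X|^{p'}$ for some $0<p<p'$, and that $\chi$ exists. Then $X$ is regularly varying, or else $\chi(a,b)=1$ for all $a,b$ in some open half-space.
\end{thm}

No continuity of $\chi$ is assumed, so the theorem covers one-sided vectors and discrete spectral measures. Only one number is used for each pair of portfolios, and the two portfolios are always compared at the same level $s$.

\subsection{Continuity of the coefficient}

Continuity of $\chi$ can replace the infinite moment, and it turns the implication into an equivalence.

\begin{thm}
\label{T:cont}
If $\E|X|^p<\infty$ for some $p>0$, the following are equivalent:
\begin{enumerate}
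\item[(i)] $\chi$ exists and is continuous on $\Sp\times\Sp$;
\item[(ii)] $X$ is regularly varying, and $\nu(a\cdot x>0)>0$ for every $a\neq0$.
\end{enumerate}
In that case, with $H(a)=\nu(a\cdot x>1)^{1/\alpha}$,
\begin{equation}
\label{E:chi}
\chi(a,b)=\int\min\Bigl\{\frac{(a\cdot\theta)_+}{H(a)},\frac{(b\cdot\theta)_+}{H(b)}\Bigr\}^{\alpha}S(\rmd\theta).
\end{equation}
\end{thm}

The positivity in (ii) is the one that appears in Kesten's theorem on stochastic recurrence equations \cite{Kesten}. Nonnegative vectors are covered by symmetrisation, since $X$ and its symmetrisation are then regularly varying together.

\begin{cor}
Let $X$ have nonnegative components and $\E|X|^p<\infty$ for some $p>0$. Let $Z$ be an independent symmetric random sign. Then $X$ is regularly varying, with a limit measure not carried by a hyperplane through the origin, if and only if the coefficient $\chi$ of $ZX$ exists and is continuous.
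\end{cor}

\subsection{Recovering the tail}

The tail index is a property of the margins. It can nevertheless be read off from the dependence between nearly opposite portfolios.

\begin{thm}
\label{T:id}
Under the equivalent conditions of Theorem~\ref{T:cont}, the function $\chi$ determines $\alpha$, and it determines $\nu$ up to a factor. If $R_\eps$ is the rotation by the angle $\eps$ in any two-dimensional subspace and $\rmd a$ is arc length on its unit circle, then
\[
\alpha+1=\lim_{\eps\downarrow0}\frac{1}{\log\eps}\,\log\int\chi(a,-R_\eps a)\,\rmd a.
\]
\end{thm}

\section{Asymptotic independence}
\label{S:AI}

For light tails, $\chi$ typically vanishes for distinct directions and $\eta$ takes its place. The hypothesis of the next theorem involves copulas only.

\begin{thm}
\label{T:eta}
If $\eta$ exists, the following are equivalent:
\begin{enumerate}
\item[(i)] $\eta$ is continuous on $\Sp\times\Sp$;
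\item[(ii)] there are $\beta\in(0,\infty)$, a function $\sigma$ regularly varying at infinity with index $1/\beta$, and a convex body $K$ with the origin in its interior and with support function $k$, such that
\[
\lim_{y\to\infty}q(a,\ee^{-y})/\sigma(y)=k(a),\qquad a\in\RR^d.
\]
\end{enumerate}
In that case $\eta$ determines $\beta$, and it determines $K$ up to dilation. Moreover,
\begin{equation}
\label{E:beta}
\max\{\eta(a,b):a,b\in\Sp,\ |a+b|\leq\eps\}\asymp\eps^\beta,\qquad\eps\downarrow0.
\end{equation}
\end{thm}

By inversion, (ii) says that $-\log\Pr[a\cdot X>x]\sim k(a)^{-\beta}\sigma^{\leftarrow}(x)$ as $x\to\infty$. Thus all portfolios have Weibull-type tails on a common scale. It follows that the largest of $n$ independent copies of $a\cdot X$, divided by $\sigma(\log n)$, converges in probability to $k(a)$. Pointwise convergence of support functions implies Hausdorff convergence, which gives the following.

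\begin{cor}
If $\eta$ exists and is continuous, then the convex hull of $n$ independent copies of $X$, divided by $\sigma(\log n)$, converges in probability to $K$.
\end{cor}

At the level of convex hulls, this reverses the direction of \cite{Nolde,NW}, where a limit shape is assumed and $\eta$ is computed from it.

\section{Asymptotic dependence: Proofs}
\label{S:AD:proofs}

\subsection{Reduction of Theorem~\ref{T:main} to the plane}

A \emph{blow-up} of $X$ is a nonzero limit in $\MM$ of $s_n^{-1}\Pr[X/r_n\in\cdot\,]$, where $r_n\to\infty$. It is \emph{collinear} if it is carried by a line through the origin. A family in $\MM$ is relatively compact if its masses on $\{|x|>z\}$ are bounded for each $z>0$ and tend to zero uniformly as $z\to\infty$ \cite{HL06b}.

\begin{lem}
\label{L:peak}
(a) Under the moment conditions of Theorem~\ref{T:main}, a blow-up exists.
(b) If $\chi$ exists and some blow-up is collinear, then $\chi(a,b)=1$ for all $a,b$ in an open half-space.
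\end{lem}

\begin{proof}
(a) Let $\bar F(z)=\Pr[|X|>z]$. The function $z^p\bar F(z)$ is bounded. After increasing $p'$, there are $z_n\to\infty$ with $z_n^{p'}\bar F(z_n)\to\infty$. Put $w_n(z)=\min\{(z/z_n)^p,(z/z_n)^{p'}\}$, and choose $r_n$ at which $\bar Fw_n$ is at least half its supremum. Then $r_n^{p'}\bar F(r_n)\geq z_n^{p'}\bar F(z_n)/2$, so $r_n\to\infty$. Also
\[
\bar F(\lambda r_n)\leq2\bar F(r_n)\max\{\lambda^{-p},\lambda^{-p'}\},\qquad\lambda>0.
\]
With $s_n=\bar F(r_n)$ we obtain a relatively compact sequence whose limits have mass at least one on $\{|x|\geq1\}$.

(b) Let $\mu$ be carried by $\RR\theta$, where $\theta\in\Sp$ is chosen with $\mu(\theta\cdot x>0)>0$. Take $z>0$ with $s=\mu(\theta\cdot x>z)>0=\mu(\theta\cdot x=z)$. If $a\cdot\theta>0$, the three events $\{\theta\cdot X>zr_n\}$, $\{a\cdot X>(a\cdot\theta)zr_n\}$ and $\{V_a<ss_n\}$ differ by probability $o(s_n)$. The first does not depend on $a$.
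\end{proof}

The core of the paper is the following statement, proved in Subsections~\ref{SS:arc}--\ref{SS:rigid}.

\begin{prop}
\label{P:plane}
If $d=2$, $\chi$ exists and $X$ has a non-collinear blow-up, then $X$ is regularly varying.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Lemma~\ref{L:peak} we may assume that there is a non-collinear blow-up $\mu$. Call $(a,b)$ \emph{good} if $a$ and $b$ are linearly independent as functionals on the span of the support of $\mu$. The image of $\mu$ under $x\mapsto(a\cdot x,b\cdot x)$ is then a non-collinear blow-up of $(a\cdot X,b\cdot X)$. By Proposition~\ref{P:plane} this pair is regularly varying. Its limit measure is a multiple of any of its blow-ups, hence of the image of $\mu$.

Fix $a_1$ with $\mu(|a_1\cdot x|>1)>0$, and put $v(z)=\Pr[|a_1\cdot X|>z]/\mu(|a_1\cdot x|>1)$. This function is regularly varying with negative index. For $a$ in the dense set of vectors such that $(a_1,a)$ is good, we have $\Pr[|a\cdot X|>z]\sim v(z)\,\mu(|a\cdot x|>1)$. Applying this to a basis shows that the measures $\Pr[X/z\in\cdot\,]/v(z)$ are relatively compact as $z\to\infty$. For these $a$ and every good pair $(a,b)$, each limit point has the same planar image as $\mu$. By Lemma~\ref{L:CW}, each limit point equals $\mu$.
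\end{proof}

\subsection{The arc of exceedances}
\label{SS:arc}

Until the end of Subsection~\ref{SS:rigid}, the hypotheses of Proposition~\ref{P:plane} are in force. Fix a countable dense set $D\subset\Sp$, and view $A_s=\{a\in D:V_a<s\}$ as a random element of the compact space $\{0,1\}^D$.

\begin{lem}
\label{L:Q}
For every $c\in\Sp$, the law of $A_s$ given $V_c<s$ converges weakly as $s\downarrow0$ to a law $Q_c$.
\end{lem}

\begin{proof}
By inclusion--exclusion, it suffices to show that $f(s)=s^{-1}\Pr[\exists a\in F:V_a<s]$ converges for every finite $F\subset\Sp$. For small $s$, the set $\Pi=\bigcap_{a\in F}\{x:a\cdot x\leq q(a,s)\}$ is a convex polygon with nonempty interior, possibly unbounded. A point outside $\Pi$ violates the constraints of a nonempty run of consecutive edges. If $\Pi$ is bounded, this run does not contain all edges. So the number of violated edges exceeds by one the number of vertices whose two edges are both violated. Taking expectations,
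\[
f(s)=\#\{\text{edges}\}-\sum_{\text{vertices }\{a,b\}}s^{-1}\Pr[V_a<s,\,V_b<s],
\]
where edges are labelled by their normals. The graph formed by the edges and vertices depends on $s$, but there are only finitely many possibilities. Since $\chi$ exists, $f$ has finitely many limit points at $0$. Since $f$ is continuous, its set of limit points is connected.
\end{proof}

Write $\E_c$ for expectation under $Q_c$. Note that $Q_c[a\in A]=\chi(a,c)$ for $a\in D$. Given $c\in\Sp$ and $A\subset D$, define
\[
\omega_\pm=\inf\{\varphi>0:R_{\pm\varphi}c\in D\setminus A\},\qquad\omega=\omega_-+\omega_+,\qquad I=\{R_\varphi c:-\omega_-\leq\varphi\leq\omega_+\},
\]
with $R_\varphi$ the rotation by $\varphi$. If $\omega<\pi$, let $a_-$ and $a_+$ be the endpoints of the arc $I$, and write
\[
c=\xi+\zeta,\qquad\xi\in[0,\infty)\,a_-,\quad\zeta\in[0,\infty)\,a_+,
\]
taking $\zeta=0$ if $\omega=0$. Both terms are nonzero exactly when $c$ is interior to $I$. For a positively homogeneous function $f$ we abbreviate
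\[
f^\sharp=f(\xi)+f(\zeta).
\]
This is a random variable under $Q_c$. If $f$ is linear, then $f^\sharp=f(c)$.

We now attach a position to the arc. Let $s_n\to0$, and suppose that $X/r_n$ is tight given $V_c<s_n$. Suppose also that for each $a$ the limit points of $q(a,s_n)/r_n$ lie in $[h^-(a),h^+(a)]$, with $h^-$ lower and $h^+$ upper semicontinuous. A \emph{coupling} is a weak limit point $(Y,A)$ of $(X/r_n,A_{s_n})$ given $V_c<s_n$. Then $A$ has law $Q_c$. By the portmanteau theorem, almost surely $a\cdot Y\geq h^-(a)$ for $a\in A\cup\{c\}$, and $a\cdot Y\leq h^+(a)$ for $a\in D\setminus A$. By semicontinuity,
\begin{equation}
\label{E:pos}
a\cdot Y\geq h^-(a)\ \text{ for all }a\in I,\qquad a_\pm\cdot Y\leq h^+(a_\pm)\ \text{ if }\omega<\pi.
\end{equation}

For a blow-up $\mu$ and $t\in\RR$, define, with $\sup\varnothing=0$,
\[
h_t^-(\mu;a)=\sup\{z>0:\mu(a\cdot x>z)>\ee^{-t}\},\qquad
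h_t^+(\mu;a)=\sup\{z>0:\mu(a\cdot x\geq z)\geq\ee^{-t}\}.
\]
These functions are positively homogeneous in $a$, and they are respectively lower and upper semicontinuous in $(\mu,a)$. For $t<t'$ we have $h_t^-\leq h_t^+\leq h_{t'}^-$. For fixed $a$ the two thus agree for all but countably many $t$, and we omit the superscript when it is immaterial. If $\mu$ is the limit along $(r_n,s_n)$, the limit points of $q(a,\ee^{-t}s_n)/r_n$ lie in $[h_t^-(a),h_t^+(a)]$. A coupling along $(r_n,\ee^{-t}s_n)$ is called a \emph{coupling at time $t$}. Because $c\cdot X=q(c,V_c)$, it satisfies $c\cdot Y\eqd h_{t+W}(c)$, where $W$ is a standard exponential variable.

\begin{lem}
\label{L:J}
For every $c\in\Sp$ we have $Q_c[\omega<\pi]=1$. Every blow-up $\mu$ is non-collinear. The set $J=\{c\in\Sp:\mu(c\cdot x>0)>0\}$ is the same for all blow-ups, and it is either $\Sp$ or an open arc of length greater than $\pi$. For $c\in J$, the point $c$ is interior to $I$ with positive $Q_c$-probability.
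\end{lem}

\begin{proof}
Take a non-collinear blow-up. By lower semicontinuity and compactness, there is $t$ such that $\max\{h_t^-(a),h_t^-(-a)\}>0$ for all $a\in\Sp$. By \eqref{E:pos}, the arc $I$ cannot contain two opposite points, so $\omega<\pi$. A collinear blow-up would give $\omega\geq\pi$ for some $c$, by Lemma~\ref{L:peak}(b).

Write $J(\mu)$ for the set defined by $\mu$. Its complement is the trace on $\Sp$ of a closed convex cone containing no line, so $J(\mu)$ has the stated form. Let $c\in J(\mu)$. Choose $z>0$ with $\mu(c\cdot x>z)>0$, and then $t$ with $h_t^+(c)\leq z$. In a coupling at time $t$ we have $c\cdot Y>z$ with positive probability. On this event $c$ is not an endpoint of $I$, by \eqref{E:pos}.

Now let $c$ be a boundary point of $J(\mu)$, and suppose that it is interior to $I$ with positive probability. Then for some $b\in J(\mu)$, both $b$ and $c$ are interior to $I$ with positive probability. Couple at a time $t$ with $h_t^-(b)>0$. On that event $Y\neq0$ and $a\cdot Y\geq0$ for all $a$ near $c$, so $c\cdot Y>0$. This contradicts $h_u(c)=0$ for all $u$.

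Hence $J(\mu')$ contains no boundary point of $J(\mu)$, for any two blow-ups $\mu,\mu'$. As the two sets are connected and intersect, they are equal.
\end{proof}

From \eqref{E:pos} we obtain the basic relation, valid for every blow-up and every coupling at time $t$:
\begin{equation}
\label{E:R}
(h_t^-)^\sharp\leq c\cdot Y\leq(h_t^+)^\sharp,\qquad c\cdot Y\eqd h_{t+W}(c).
\end{equation}
The law of $(\xi,\zeta)$ depends neither on the blow-up nor on $t$.

\subsection{A compact family of blow-ups}

\begin{lem}
\label{L:growth}
There is $N>1$ such that $r(s/2)\leq Nr(s)$ and $r(s/N)\geq2r(s)$ for all small $s$.
\end{lem}

\begin{proof}
Let $F_m$ be finite sets increasing to $D$. Let $\mathcal E_m(c)$ be the set of $A$ such that some closed arc of length $\pi-1/m$ contains $c$ and has all its points from $F_m$ in $A$. These sets are open and closed, and they decrease to a subset of $\{\omega\geq\pi\}$. Choose $m$ such that the four numbers $Q_c[\mathcal E_m(c)]$, for $c=\pm e_1,\pm e_2$, add up to less than $1/2$. If $N$ is large and $|X|>Nr(s)$, then $a\cdot X>r(s)\geq q(a,s)$ on an arc of length $\pi-1/m$. This arc contains one of the four directions. Hence $\Pr[|X|>Nr(s)]\leq s/2$ for small $s$, which is the first inequality.

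If the second fails for every $N$, there are $s_n\to0$ with $r(s_n/n)<2r(s_n)$. Apply Lemma~\ref{L:select} with $s_n(v)=n^{-v}s_n$ for $0<v<1$ and $r_n=r(s_n)$. It yields levels $s_n'$ and a sublinear function $k\geq0$, $k\neq0$, such that $q(a,ss_n')/r_n\to k(a)$ for all $a$ and all $s>0$. Since $\Pr[|X|>2r_n]=o(s_n')$, couplings along $(r_n,s_n')$ exist. They satisfy $c\cdot Y=k(c)$, so \eqref{E:pos} gives $k^\sharp=k(c)$ almost surely.

A sublinear function with $k(\xi)+k(\zeta)=k(\xi+\zeta)$ is linear on the cone spanned by $\xi$ and $\zeta$. By Lemma~\ref{L:J}, $k$ is therefore linear near each point of $J$, and so agrees on $J$ with one linear function. As $k\geq0$ and $J$ is longer than a half circle, $k$ vanishes on $J$. By sublinearity it vanishes everywhere, a contradiction.
\end{proof}

We need a scale that varies continuously. Define $\rho(s)$ by $\E(1-\rho(s)/|X|)_+=s$, so that $r(2s)/2\leq\rho(s)\leq r(s)$. By Lemma~\ref{L:growth}, the measures $\mu_s=s^{-1}\Pr[X/\rho(s)\in\cdot\,]$ are relatively compact as $s\downarrow0$. Let $\cB$ be the compact set of their limit points. Its elements satisfy $\int(1-1/|x|)_+\,\rmd\mu=1$ and so are blow-ups. \emph{To prove Proposition~\ref{P:plane}, we must show that $\cB$ is a single point.}

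If $\mu_{s_n}\to\mu$, then $\rho(\ee^{-t}s_n)/\rho(s_n)$ stays away from $0$ and $\infty$. It therefore converges to the unique solution $\rho_t(\mu)$ of $\int(1-\rho_t/|x|)_+\,\rmd\mu=\ee^{-t}$. Consequently $T_t\mu=\ee^t\mu(\rho_t(\mu)\,\cdot\,)$ belongs to $\cB$. This defines a continuous flow on $\cB$, with
\begin{equation}
\label{E:cocycle}
\rho_{t+u}(\mu)=\rho_t(\mu)\rho_u(T_t\mu),\qquad h^\pm_{t+u}(\mu;a)=\rho_t(\mu)h_u^\pm(T_t\mu;a).
\end{equation}
By Lemma~\ref{L:growth}, $\rho_u\geq2$ on $\cB$ for some $u>0$.

For $c\in J$, the open sets $\{\mu:h_u^-(\mu;c)>0\}$ increase to $\cB$ as $u\to\infty$, so one of them equals $\cB$. By \eqref{E:cocycle} and semicontinuity, $h_0^-$ is bounded away from zero on $\cB\times C$ for every compact $C\subset J$. The function $h_0^+$ is bounded on $\cB\times\Sp$ and vanishes for directions outside $J$.

\subsection{A maximum principle}

\begin{lem}
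\label{L:max}
Let $\gamma>0$. Let $H$ and $G$ be positively homogeneous functions that are positive on $J$ and zero on $\Sp\setminus J$, with $H$ upper semicontinuous on $\Sp$ and $G$ lower semicontinuous on $J$. Suppose that for all $c\in J$,
\begin{align}
Q_c[H^\sharp\geq\ee^{\gamma u}H(c)]&\geq\ee^{-u},\qquad u\geq0,\label{E:sub}\\
\E_c\log G^\sharp&\leq\gamma+\log G(c).\label{E:super}
\end{align}
Then there are $M>0$ and $J_0\subset J$ with the following properties.
\begin{enumerate}
\item[(a)] For $c\in J_0$, equality holds in \eqref{E:super}. Moreover, $Q_c$-almost surely, $c$ is interior to $I$ and $H(a_\pm)=MG(a_\pm)$.
\item[(b)] The directions $b$ such that $\chi(b,c)=1$ for some $c\in J_0$ are dense in $J$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{E:sub}, $\log\{H^\sharp/H(c)\}$ is stochastically at least $\gamma W$. Choose a linear function $\ell$ that is positive on $\Sp\setminus J$, taking $\ell=0$ if $J=\Sp$. The set $C=\Sp\cap\{\ell\leq0\}$ is compact in $J$. Put $M=\max_CH/G$.

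For $\eps>0$, the set $\Sp\cap\{H\geq\eps\ell\}$ is compact in $J$. Hence $(H-\eps\ell)/G$ attains a maximum $M_\eps>0$ on $J$, at some point $c$, and $H-\eps\ell\leq M_\eps G$ everywhere. If $\ell(c)>0$, then
\[
\gamma\geq\E_c\log\frac{G^\sharp}{G(c)}\geq\E_c\log\frac{H^\sharp-\eps\ell(c)}{H(c)-\eps\ell(c)}>\E_c\log\frac{H^\sharp}{H(c)}\geq\gamma,
\]
which is absurd. So $c\in C$ and $M_\eps\leq M+O(\eps)$. Letting $\eps\downarrow0$ gives $H\leq MG$.

The set $J_0=\{c\in J:H(c)=MG(c)\}$ is nonempty and closed in $J$. For $c\in J_0$,
\[
\gamma\geq\E_c\log\frac{G^\sharp}{G(c)}\geq\E_c\log\frac{H^\sharp}{H(c)}\geq\gamma.
\]
Thus $H^\sharp=MG^\sharp$ almost surely and $H^\sharp\eqd\ee^{\gamma W}H(c)$. In particular $H^\sharp>H(c)$ almost surely, so that $\xi$ and $\zeta$ are nonzero. This proves (a).

Every component of $J\setminus J_0$ has an endpoint $c\in J_0$. Under $Q_c$, the arc $I$ contains $c$ in its interior and has no endpoint in the component, so it covers the component. Hence $\chi(b,c)=Q_c[b\in A]=1$ for all $b\in D$ in the component. This proves (b).
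\end{proof}

\subsection{Proof of Proposition~\ref{P:plane}}
\label{SS:rigid}

For $\mu\in\cB$, let $\Omega(\mu)$ be the set of limit points of $T_{-t}\mu$ as $t\to\infty$.

\paragraph{Step 1: $\Omega(\mu)$ contains a homogeneous measure.}
Take $\gamma$, $P$ and $\cK$ from Lemma~\ref{L:average}, and define
\[
H(a)=\max_{(\lambda,\nu)\in\cK}\lambda h_0^+(\nu;a),\qquad G(a)=\exp\int\log h_0^-(\nu;a)\,P(\rmd\nu).
\]
By compactness and Fatou's lemma, these functions have the positivity and semicontinuity required in Lemma~\ref{L:max}.

Fix $c\in J$, and let $(\lambda,\nu)$ attain $H(c)$. The invariance of $\cK$ gives $\lambda h^+_{-u}(\nu;\cdot\,)\leq\ee^{-\gamma u}H$ for $u>0$. In a coupling for $\nu$ at time $-u$, we have $c\cdot Y\geq h_0^+(\nu;c)$ with probability at least $\ee^{-u}$. So \eqref{E:R} implies \eqref{E:sub}.

Next, use the convexity of $(x,y)\mapsto\log(\ee^x+\ee^y)$, then \eqref{E:R} at time $0$, and then \eqref{E:cocycle} with the invariance of $P$. This gives
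\begin{equation}
\label{E:jensen}
\E_c\log G^\sharp\leq\int\E_c\log(h_0^-)^\sharp\,\rmd P\leq\int\E\log h_W(c)\,\rmd P=\gamma+\log G(c),
\end{equation}
which is \eqref{E:super}. Fubini's theorem applies because $|\log h_u(\nu;c)|=O(1+u)$ uniformly on $\cB$.

Let $J_0$ be given by Lemma~\ref{L:max}. For $c\in J_0$, both inequalities in \eqref{E:jensen} are equalities. So for $P$-almost every $\nu$, two things hold:
\begin{itemize}
\item the vector $(h_0^-(a_-),h_0^-(a_+))$ is $Q_c$-almost surely a positive multiple of $(G(a_-),G(a_+))$;
\item every coupling at time $0$ satisfies $c\cdot Y=(h_0^-)^\sharp$, and hence $a_\pm\cdot Y=h_0^-(a_\pm)$ by \eqref{E:pos}.
\end{itemize}
The directions $a_-$ and $a_+$ are linearly independent. Therefore $Y/|Y|$ is a function of $A$ that does not depend on $\nu$, and it has a fixed law $S_c$.

Choose a countable dense set $J'\subset J$ and, for each $b\in J'$, a point $c(b)\in J_0$ with $\chi(b,c(b))=1$. By invariance and Fubini's theorem, there is $\nu\in\Omega(\mu)$ such that the two properties above hold for $T_t\nu$, for almost all $t$ and all $c(b)$. Let $\nu$ be the limit along $(r_n,s_n)$. Take $b\in J'$ and $z>0$ with $s=\nu(b\cdot x>z)>0=\nu(b\cdot x=z)$. The events $\{b\cdot X>zr_n\}$ and $\{V_{c(b)}<\ee^{-t}s_n\}$ differ by probability $(|s-\ee^{-t}|+o(1))s_n$. Letting $\ee^{-t}\to s$ through admissible times, and using right-continuity in $z$, we find
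\begin{equation}
\label{E:product}
\nu(x/|x|\in\cdot\,,\ b\cdot x>z)=S_{c(b)}(\cdot)\,\nu(b\cdot x>z),\qquad z>0,\ b\in J'.
\end{equation}

Disintegrate $\nu$ along rays, and let $N_\theta(z)$ be the mass beyond radius $z$ on the ray with direction $\theta$. For almost every $\theta$ with respect to the angular projection of $\nu$, this function is finite and not identically zero. By \eqref{E:product}, it is proportional to $z\mapsto\nu(b\cdot x>z\,b\cdot\theta)$ whenever $b\in J'$ and $b\cdot\theta>0$.

Take two such directions $\theta,\theta'$ in the support of the angular projection that are linearly independent. Then $N_{\theta'}(z)$ is proportional to $N_\theta(\lambda z)$ for $\lambda=b\cdot\theta'/b\cdot\theta$, and these values of $\lambda$ are dense in $(0,\infty)$. So $N_\theta(\lambda\,\cdot\,)$ is proportional to $N_\theta$ for all $\lambda$ in a dense subgroup of $(0,\infty)$. A nonzero monotone function with this property that vanishes at infinity is a multiple of $z^{-\alpha}$ for some $\alpha>0$. The function $N_{\theta'}$ has the same exponent. Since $\nu$ is non-collinear, one exponent serves for almost all rays, and $\nu$ is homogeneous.

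\paragraph{Step 2: every $\mu\in\cB$ is self-similar.}
Call $\mu$ \emph{self-similar} if $h_t^\pm(\mu;\cdot\,)=\ee^{\gamma t}H$ for all $t$, for some $\gamma>0$ and some function $H$. Then $H$ is continuous, and \eqref{E:R} becomes
\begin{equation}
\label{E:self}
H^\sharp\eqd\ee^{\gamma W}H(c),\qquad c\in\Sp.
\end{equation}
Homogeneous measures are self-similar. By Step 1, $T_{-t_n}\mu\to\nu$ for some $t_n\to\infty$ and some self-similar $\nu$, whose data we now denote by $(\gamma,H)$.

By semicontinuity, $h_0^\pm(T_{-t_n}\mu;\cdot\,)\to H$ uniformly on $\Sp$. Choose a constant $\kappa>0$ and a linear function $\ell$ with $\kappa H+\ell\geq1$ on $\Sp$. Put $\lambda_n=\rho_{-t_n}(\mu)$, so that $\lambda_n\to0$. For some $\eps_n\to0$,
\[
|h^\pm_{-t_n}(\mu;\cdot\,)-\lambda_nH|\leq\eps_n\lambda_n(\kappa H+\ell).
\]
Insert these bounds in \eqref{E:R} at time $-t_n$, use \eqref{E:self} and $\ell^\sharp=\ell(c)$, and compare quantiles. For large $n$ and all $t>-t_n$, this gives
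\[
|h_t^\pm(\mu;\cdot\,)-\lambda_n\ee^{\gamma(t+t_n)}H|\leq\eps_n\lambda_n\bigl(\kappa\,\ee^{\gamma(t+t_n)}H+\ell\bigr).
\]
Evaluating at a point of $J$ shows that $\lambda_n\ee^{\gamma t_n}$ converges to some $\lambda\in(0,\infty)$. Hence $h_t^\pm(\mu;\cdot\,)=\lambda\ee^{\gamma t}H$.

\paragraph{Step 3: uniqueness.}
Let $\mu,\mu'\in\cB$ have data $(\gamma,H)$ and $(\gamma',G)$, where $\gamma\geq\gamma'$. By \eqref{E:self}, Lemma~\ref{L:max} applies. Equality in \eqref{E:super} forces $\gamma=\gamma'$.

For $c\in J_0$, couplings at time $t$ for the two measures satisfy $a_\pm\cdot Y=\ee^{\gamma t}H(a_\pm)$ and $a_\pm\cdot Y'=\ee^{\gamma t}G(a_\pm)$. So $Y$ and $Y'$ are functions of $A$, and $Y=MY'$. If $b\in J$ and $\chi(b,c)=1$, conditioning on $V_b<s$ is asymptotically the same as conditioning on $V_c<s$. The law of $Y$ is therefore $\ee^t\mu$ restricted to $\{b\cdot x>\ee^{\gamma t}H(b)\}$, and likewise for $Y'$.

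Letting $t\to-\infty$, we see that $\mu$ agrees on $\{b\cdot x>0\}$ with the image of $\mu'$ under $x\mapsto Mx$. By Lemma~\ref{L:max}(b), countably many of these half-planes cover $\RR^2\setminus\{0\}$. The normalisation of $\cB$ gives $M=1$, so $\mu=\mu'$. \qed

\subsection{Proof of Theorem~\ref{T:cont}}

If $X$ is regularly varying, then $q(a,s)/\rho(s)\to H(a)$ for all $a$. Under (ii), $H$ is positive and continuous on $\Sp$, and $\chi(a,b)=\nu(a\cdot x>H(a),\,b\cdot x>H(b))$. This is \eqref{E:chi}, and (i) follows.

Assume (i). We first show that some moment is infinite, for which we may take $d=2$. If all moments were finite, $r(s)$ would grow more slowly than every power of $1/s$. There would then be $s_n\to0$ with $r(s_n/n)<2r(s_n)$. As in Lemma~\ref{L:growth}, Lemma~\ref{L:select} gives levels $s_n'$ and a support function $k$, not linear, such that $q(a,ss_n')/r_n\to k(a)$ for all $a$ and $s>0$.

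Given $V_a<s_n'$, every weak limit point of $X/r_n$ is carried by $\{x:b\cdot x\leq k(b)\text{ for all }b,\ a\cdot x\geq k(a)\}$. If $k$ is differentiable at $a$, this set is the single point $\nabla k(a)$. So $\chi(a,b)>0$ implies $\nabla k(a)=\nabla k(b)$ whenever both gradients exist. By uniform continuity, $\chi(a,b)>0$ for all sufficiently close $a,b\in\Sp$. Hence $\nabla k$ is almost everywhere constant and $k$ is linear, a contradiction.

Return to general $d$. The second alternative in Theorem~\ref{T:main} is incompatible with continuity, because $\chi(a,-a)=0$ on the boundary of the half-space. So $X$ is regularly varying.

Suppose that $H(c)=0$ for some $c\in\Sp$. Let $Y$ be a weak limit point of $X/\rho(s)$ given $V_c<s$. Then $c\cdot Y=0$ almost surely, and $\Pr[a\cdot Y\geq H(a)]\geq\chi(a,c)$ for all $a\neq0$. Taking $a=c+\eps v$ and $\eps\downarrow0$ gives $v\cdot Y\geq0$ almost surely, for every $v$. So $Y=0$, and $\chi(a,c)=0$ whenever $H(a)>0$. By continuity of $\chi$, the function $H$ vanishes near $c$. Its zero set is thus open and closed in $\Sp$, which is impossible as $\nu\neq0$. \qed

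\subsection{Proof of Theorem~\ref{T:id}}

First let $d=2$. Put $\theta^\perp=R_{\pi/2}\theta$ and $w(a)=H(a)+H(-a)$. The integrand in \eqref{E:chi} for the pair $(a,-R_\eps a)$ is nonzero exactly when $a=R_{-u}\theta^\perp$ with $0<u<\eps$. In that case $a\cdot\theta=\sin u$ and $-R_\eps a\cdot\theta=\sin(\eps-u)$. For continuous $f$, it follows that
\[
\lim_{\eps\downarrow0}\eps^{-\alpha-1}\int f(a)\chi(a,-R_\eps a)\,\rmd a=\frac1{\alpha+1}\int f(\theta^\perp)\,w(\theta^\perp)^{-\alpha}\,S(\rmd\theta).
\]
This gives the formula for $\alpha$, and it shows that $\chi$ determines the measure $w(\theta^\perp)^{-\alpha}S(\rmd\theta)$.

Let $S',H',w'$ belong to another vector with the same $\chi$. Then $\rmd S'/\rmd S=(w'/w)(\theta^\perp)^\alpha$. Let $w'/w$ attain its maximum $M$ at $\pm c$. We have $S'\leq M^\alpha S$, hence $H'\leq MH$, with equality at $\pm c$. Since $H(\pm c)^\alpha=\int(\pm c\cdot\theta)_+^\alpha\,\rmd S$, it follows that $S'=M^\alpha S$ on $\{c\cdot\theta\neq0\}$. The two remaining points have $\theta^\perp=\pm c$, so the identity holds there too.

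For general $d$, normalise $\nu$ by $H(e_1)=1$. The planes through $e_1$ determine $H$. All planar images of $\nu$ are then determined, and Lemma~\ref{L:CW} applies. \qed

\section{Asymptotic independence: Proofs}
\label{S:AI:proofs}

\subsection{Weibull tails imply continuity}

Assume (ii) of Theorem~\ref{T:eta}, and fix $\eps>0$. By \eqref{E:q} there is $N$ such that $\Pr[|X|>N\sigma(y)]\leq s^{1/\eps}$ for all small $s=\ee^{-y}$. Also $q(a,s^{1+\eps})\sim(1+\eps)^{1/\beta}k(a)\sigma(y)$. Hence there is $\delta>0$ such that, for unit vectors with $|a-a'|\leq\delta$ and $|b-b'|\leq\delta$, and for small $s$,
\[
\Pr[V_{a'}<s,\,V_{b'}<s]\geq\Pr[V_a<s^{1+\eps},\,V_b<s^{1+\eps}]-s^{1/\eps}.
\]
So $\eta(a',b')\geq\eta(a,b)/(1+\eps)$ unless $\eta(a,b)\leq\eps(1+\eps)$. By symmetry, $\eta$ is uniformly continuous.

\subsection{An equation for the limiting quantiles}

From now on assume (i). Until the last subsection, take $d=2$. Put $s_t=\exp(-\ee^t)$, $q_t(a)=q(a,s_t)$ and $\tau=-\log\eta\in[0,\infty]$. Then, for all large $t$,
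\begin{equation}
\label{E:wedge}
\Pr[V_a<s_t,\,V_b<s_t]\ \begin{cases}>s_{t+u}&\text{if }\tau(a,b)<u,\\ \leq s_{t+u}&\text{if }\tau(a,b)>u.\end{cases}
\end{equation}
For $u\geq0$ and a continuous, positively homogeneous function $f$, define
\[
\Phi_uf(c)=\max_{(\xi,\zeta)\in\Delta_u(c)}\{f(\xi)+f(\zeta)\},
\]
where $\Delta_u(c)$ consists of $(c,0)$, $(0,c)$ and the pairs of nonzero vectors with $\xi+\zeta=c$ and $\tau(\xi,\zeta)\leq u$. If $\xi,\zeta$ have directions $a,b\in\Sp$, then
\begin{equation}
\label{E:angle}
|\xi+\zeta|\geq\tfrac12|a+b|\,(|\xi|+|\zeta|).
\end{equation}
Since $\eta$ is continuous and $\eta(a,-a)=0$, the set $\Delta_u(c)$ is compact, and $|\xi|+|\zeta|\leq C_u|c|$ on it for some $C_u\geq1$. Thus $\Phi_uf(c)$ is monotone, homogeneous and continuous in $f$, and right-continuous in $u$.

\begin{lem}
\label{L:eq}
Every sequence $t_n\to\infty$ has a subsequence along which $q_{t_n+t}(a)/r(s_{t_n})$ converges, locally uniformly in $(t,a)$, to a continuous function $k_t(a)$. Each $k_t$ is sublinear and positive on $\Sp$, and
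\begin{equation}
\label{E:bellman}
k_{t+u}=\Phi_uk_t,\qquad t\in\RR,\ u\geq0.
\end{equation}
Moreover, there is $u_0$ such that $r(s_{t+u_0})\geq2r(s_t)$ for all large $t$.
\end{lem}

\begin{proof}
\emph{Growth.} Fix $u>0$. Nearly opposite directions have $\tau>u+1$. Take a fine finite net in $\Sp$. If $N$ is large and $|X|>Nr(s_t)$, then $V_a<s_t$ and $V_b<s_t$ for some nearly opposite pair in the net. By \eqref{E:wedge}, $r(s_{t+u})\leq Nr(s_t)$ for large $t$.

The first case of \eqref{E:wedge} shows that, for large $t$,
\begin{equation}
\label{E:lower}
q_{t+u}(\xi+\zeta)\geq q_t(\xi)+q_t(\zeta)\qquad\text{if }\tau(\xi,\zeta)<u.
\end{equation}
Suppose that no $u_0$ exists. Then $r(s_{t_n+n})<2r(s_{t_n})$ for some $t_n\to\infty$. Lemma~\ref{L:select}, applied to the levels $s_{t_n+nv}$, gives times $t_n'$ and a sublinear $k$, not linear, such that $q_{t_n'+u}/r(s_{t_n})\to k$ for all $u$. By \eqref{E:lower}, $k$ is additive on all pairs with close directions. So $k$ is linear, a contradiction. Hence $u_0$ exists, and $X$ is unbounded.

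\emph{Inequalities.} Put $r_n=r(s_{t_n})$ and apply Lemma~\ref{L:select} to the levels $s_{t_n+t}$. It gives nonzero sublinear limits $k_t\geq0$ for $t$ outside a countable set. For such times $t<t'$, we claim that
\begin{equation}
\label{E:two}
k_{t'}\geq\Phi_uk_t\ \text{ if }u<t'-t,\qquad k_{t'}\leq\Phi_uk_t\ \text{ if }u>t'-t.
\end{equation}
The first inequality follows from \eqref{E:lower}.

For the second, fix $c\in\Sp$ and $\eps>0$, and put $\delta=\eps/(2C_u)$. Let $x$ satisfy $c\cdot x\geq\Phi_uk_t(c)+\eps$. The closed convex cone $\{v:v\cdot x\geq k_t(v)+\delta|v|\}$ contains $c$ and contains no line. The unit vectors $a,b$ on its edges satisfy the defining inequality with equality. If $\tau(a,b)\leq u$, decomposing $c$ along $a$ and $b$ would give $c\cdot x\leq\Phi_uk_t(c)+\delta C_u$, which is false. So $x$ lies in an open wedge
\[
\{y:a\cdot y>k_t(a)+\delta/2,\ b\cdot y>k_t(b)+\delta/2\}\qquad\text{with }\tau(a,b)>u.
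\]
By \eqref{E:wedge}, $X/r_n$ eventually falls in this wedge with probability at most $s_{t_n+t+u}$. The same bound holds for the complement of a large disc. Finitely many wedges cover the points $x$ as above within that disc. As $s_{t_n+t+u}=o(s_{t_n+t'})$, we get $k_{t'}(c)\leq\Phi_uk_t(c)+\eps$.

\emph{Conclusion.} By \eqref{E:two}, the one-sided limits at any time $t$ satisfy $k_{t+}\leq\Phi_0k_{t-}\leq k_{t-}$. So $k_t$ extends continuously to all $t$, and \eqref{E:bellman} follows. The convergence is locally uniform by monotonicity and \eqref{E:q}.

Finally, suppose that $k_t(c)=0$ for some $c\in\Sp$. By \eqref{E:bellman}, $k_{t-1}$ vanishes on an arc of fixed length centred at $c$. Iterating gives $k_{t-m}=0$ for some $m$, which is impossible.
\end{proof}

Let $\cB$ now be the set of these limits $k=(k_t)$, rescaled so that $\max_\Sp k_0=1$. By a diagonal argument it is compact for locally uniform convergence. Put $\rho_t(k)=\max_\Sp k_t$ and $T_tk=k_{t+\cdot}/\rho_t(k)$. By Lemma~\ref{L:eq} and \eqref{E:q}, this flow on $\cB$ satisfies the hypotheses of Lemma~\ref{L:average}.

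\subsection{Uniqueness of the limit}

\begin{lem}
\label{L:max2}
Let $\gamma>0$, and let $H,G$ be continuous, positively homogeneous and positive on $\Sp$. Suppose that $\Phi_uH\geq\ee^{\gamma u}H$ and $\Phi_uG\leq\ee^{\gamma u}G$ for all $u>0$. Let $J_0\subset\Sp$ be the set on which $H/G$ attains its maximum $M$.
\begin{enumerate}
\item[(a)] For $c\in J_0$ and $u>0$, there are linearly independent $\xi,\zeta$ with directions $a,b\in J_0$, such that $(\xi,\zeta)\in\Delta_u(c)$ and $G(\xi)+G(\zeta)=\ee^{\gamma u}G(c)$. Call such a pair $(a,b)$ \emph{optimal}.
\item[(b)] Every component of $\Sp\setminus J_0$ lies in the cone spanned by a limit $(a,b)$ of optimal pairs with $\tau(a,b)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
If $(\xi,\zeta)$ attains $\Phi_uH(c)$, then
\[
\ee^{\gamma u}H(c)\leq H(\xi)+H(\zeta)\leq M\{G(\xi)+G(\zeta)\}\leq M\ee^{\gamma u}G(c).
\]
For $c\in J_0$ equality holds throughout. As $H(\xi)+H(\zeta)>H(c)$, the vectors $\xi,\zeta$ are linearly independent. This proves (a).

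Let $c$ be an endpoint of a component. The cone of an optimal pair at $c$ has $c$ in its interior and its edges in $J_0$, so it contains the component. Letting $u\downarrow0$ along a subsequence proves (b).
\end{proof}

We shall use that a sublinear function $f$ with $\Phi_0f=f$ is linear on the cone spanned by $a,b$ whenever $\tau(a,b)=0$.

\paragraph{Step 1: a self-similar limit point.}
Fix $k\in\cB$, take $\gamma,P,\cK$ from Lemma~\ref{L:average}, and put
\[
H(a)=\max_{(\lambda,f)\in\cK}\lambda f_0(a),\qquad G(a)=\exp\int\log f_0(a)\,P(\rmd f).
\]
If $(\lambda,f)$ attains $H(c)$, then $H(c)=\lambda\Phi_uf_{-u}(c)\leq\ee^{-\gamma u}\Phi_uH(c)$. For $(\xi,\zeta)\in\Delta_u(c)$,
\[
\log\{G(\xi)+G(\zeta)\}\leq\int\log\{f_0(\xi)+f_0(\zeta)\}\,\rmd P\leq\int\log f_u(c)\,\rmd P=\gamma u+\log G(c).
\]
So Lemma~\ref{L:max2} applies, and the last display consists of equalities for an optimal pair. Let $f$ be in the support of $P$, which is invariant. By continuity, for all $t$,
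\begin{equation}
\label{E:opt}
f_t(a)/f_t(b)=G(a)/G(b),\qquad f_{t+u}(c)=f_t(\xi)+f_t(\zeta).
\end{equation}

Let $x_t$ solve $a\cdot x_t=f_t(a)$ and $b\cdot x_t=f_t(b)$. By \eqref{E:opt}, its direction does not depend on $t$. By \eqref{E:bellman}, $f_{t+u}(v)\geq v\cdot x_t$ on the cone spanned by $a,b$, with equality at the interior point $c$. Hence $\nabla\log f_{t+u}(c)=x_t/(c\cdot x_t)$ whenever this gradient exists, and the right-hand side does not depend on $t$.

On a component of $\Sp\setminus J_0$, take $(a,b)$ from Lemma~\ref{L:max2}(b). Each $f_t$ is linear on the cone of $a,b$, and the first identity in \eqref{E:opt} passes to the limit. So $f_t/f_0$ is constant on the component.

Altogether, the Lipschitz function $\log(f_t/f_0)$ has derivative zero almost everywhere on $\Sp$. Thus $f_t=\rho_t(f)f_0$. By \eqref{E:bellman}, $\rho_{t+u}(f)/\rho_t(f)$ does not depend on $t$. Hence $f_t=\ee^{\gamma't}f_0$ for some $\gamma'>0$.

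\paragraph{Step 2: every limit is self-similar.}
We have $T_{-t_n}k\to f$ for some $t_n\to\infty$. So $k_{-t_n}$ lies between $(1\pm\eps_n)\lambda_nf_0$, where $\lambda_n>0$ and $\eps_n\to0$. Apply $\Phi_{t+t_n}$. Then $k_t$ lies between $(1\pm\eps_n)\lambda_n\ee^{\gamma't_n}f_t$ for all $t\geq-t_n$. Letting $n\to\infty$ and using the normalisation gives $k=f$.

\paragraph{Step 3: uniqueness.}
Let $H$ and $G$ be sublinear and positive on $\Sp$, with $\Phi_uH=\ee^{\gamma u}H$ and $\Phi_uG=\ee^{\gamma'u}G$ for all $u\geq0$, where $\gamma\geq\gamma'>0$. Lemma~\ref{L:max2}(a) forces $\gamma=\gamma'$. On a cone as in Lemma~\ref{L:max2}(b), the functions $H$ and $MG$ are linear and agree on the edges. So $\Sp\setminus J_0$ is empty and $H=MG$. Therefore $\cB$ is a single point, which depends only on $\eta$.

\subsection{Proof of Theorem~\ref{T:eta}}

It remains to deduce (ii) and the final assertions from (i), for general $d$. By the preceding subsection, in every plane of portfolios,
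\[
q_{t+v}(a)/q_t(b)\to\ee^{\gamma v}k(a)/k(b),\qquad t\to\infty,
\]
where $\gamma>0$ and the positive sublinear function $k$ are determined by $\eta$, the latter up to a factor. Any two directions lie in a common plane, so $\gamma$ does not depend on the plane.

Put $\beta=1/\gamma$ and $\sigma(y)=q(e_1,\ee^{-y})$. Then $\sigma$ is regularly varying with index $1/\beta$. The limit $k(a)=\lim q(a,\ee^{-y})/\sigma(y)$ is positive and sublinear on every plane, hence on $\RR^d$. This is (ii).

Finally, $\Phi_uk=\ee^{\gamma u}k$ in every plane. If $a,b\in\Sp$ and $\eta(a,b)\geq\ee^{-u}$, then $\ee^{\gamma u}k(a+b)\geq k(a)+k(b)$. So $|a+b|$ is at least a constant times $\ee^{-\gamma u}$. Conversely, a pair attaining $\Phi_uk(c)$ for $c\in\Sp$ has $|\xi|+|\zeta|$ at least a constant times $\ee^{\gamma u}$. By \eqref{E:angle}, its directions satisfy $|a+b|=O(\ee^{-\gamma u})$, while $\eta(a,b)\geq\ee^{-u}$. These two bounds give \eqref{E:beta}. \qed

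\appendix

\section{Limits of quantile functions}
\label{S:A}

\begin{lem}
\label{L:select}
Let $s_n(v)\to0$ be levels indexed by $v$ in an open interval, decreasing in $v$, with $s_n(v')/s_n(v)\to0$ for $v<v'$. Suppose that $r(s_n(v))/r_n$ stays away from $0$ and $\infty$ for each $v$. Then there is a subsequence along which, for every $v$ outside a countable set,
\[
q(a,s_n')/r_n\to k_v(a),\qquad a\in\RR^d,
\]
for every sequence $s_n'$ that, for each $\delta>0$, eventually lies between $s_n(v+\delta)$ and $s_n(v-\delta)$. The function $k_v$ is sublinear but not linear. It is nonnegative if $X$ is unbounded.
\end{lem}

\begin{proof}
By Helly's selection theorem, along a subsequence $q(a,s_n(v))/r_n$ converges for all $v$ and all $a\in\mathbb Q^d$ to a limit $f_v(a)$ that is nondecreasing in $v$. Discard the countably many $v$ at which one of these limits jumps. By \eqref{E:q}, $f_v(a+b)\leq f_{v'}(a)+f_{v'}(b)$ for $v'>v$, and $f_v(a)=O(|a|)$. At the remaining $v$, the function $f_v$ thus extends to a sublinear function $k_v$. Monotonicity and the bound $q(a,2s)\leq q(a',s)+|a-a'|r(s)$ give the stated convergence.

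If $X$ is unbounded, then $r_n\to\infty$, so $k_v\geq0$. Moreover $k_v\neq0$ by the last inequality in \eqref{E:q}. If $X$ is bounded, $k_v$ is a positive multiple of the support function of the support of $X$, which is not a single point. In neither case is $k_v$ linear.
\end{proof}

\section{Averaging and projections}
\label{S:B}

\begin{lem}
\label{L:average}
Let $(T_t)_{t\in\RR}$ be a continuous flow on a compact metric space $\cB$. Let $\rho_t(\mu)>0$ be jointly continuous, with $\rho_{t+u}(\mu)=\rho_t(\mu)\rho_u(T_t\mu)$ and with $\rho_u\geq2$ on $\cB$ for some $u>0$. For each $\mu\in\cB$ there are $\gamma>0$ and an invariant probability measure $P$, carried by the limit points of $T_{-t}\mu$ as $t\to\infty$, such that $\int\log\rho_u\,\rmd P=\gamma u$ for all $u$. The compact set
\[
\cK=\{(\lambda,\nu)\in[0,1]\times\cB:\lambda\rho_{-u}(\nu)\leq\ee^{-\gamma u}\text{ for all }u\geq0\}
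\]
contains a pair with $\lambda=1$. It is invariant under $(\lambda,\nu)\mapsto(\lambda\ee^{\gamma u}\rho_{-u}(\nu),T_{-u}\nu)$ for every $u\geq0$.
\end{lem}

\begin{proof}
Put $\gamma=\liminf_{t\to\infty}\{-t^{-1}\log\rho_{-t}(\mu)\}$, which lies in $(0,\infty)$. Let $t_n\to\infty$ attain this lower limit, and let $P$ be a limit point of $t_n^{-1}\int_0^{t_n}\delta_{T_{-t}\mu}\,\rmd t$. Then $P$ is invariant and carried by the stated set. Since $\log\rho_u(T_{-t}\mu)=\log\rho_{u-t}(\mu)-\log\rho_{-t}(\mu)$, the time average of this function telescopes, and its limit is $\gamma u$.

For $\gamma'<\gamma$, the function $\ee^{\gamma't}\rho_{-t}(\mu)$ tends to zero and so attains its maximum over $t\geq0$ at some $t'$. Then $\nu'=T_{-t'}\mu$ satisfies $\rho_{-u}(\nu')\leq\ee^{-\gamma'u}$ for all $u\geq0$. Any limit point $\nu$ as $\gamma'\uparrow\gamma$ has $(1,\nu)\in\cK$. The invariance of $\cK$ follows from the identity for $\rho_{t+u}$.
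\end{proof}

\begin{lem}
\label{L:CW}
Let $\mu,\mu'\in\MM$. Suppose that for each $a$ in a dense set there is a dense set of $b$ for which the images of $\mu$ and $\mu'$ under $x\mapsto(a\cdot x,b\cdot x)$ agree off the origin. Then $\mu=\mu'$.
\end{lem}

\begin{proof}
For such $a$ and $z>0$, the restrictions of $\mu$ and $\mu'$ to $\{a\cdot x>z\}$ are finite measures. Their Fourier transforms agree on a dense set, so they are equal. Countably many of these half-spaces cover $\RR^d\setminus\{0\}$.
\end{proof}

\end{document}
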